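\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ef}{\mathcal E}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Bs}{\mathfrak B}
\newcommand{\Ms}{\mathfrak M}
\newcommand{\Vb}{\overline V}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Minimal presentations in arbitrary speciality]{Minimal special presentations in rank-two Brill--Noether loci of arbitrary speciality}
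\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the general member of a component of a rank-two Brill--Noether locus on a general curve as an extension of line bundles, for any speciality $i\geqslant 3$. In all degrees with non-negative Brill--Noether number, with at most three exceptions, we determine its special quotients of minimal degree and count them. We prove the conjecture of Ciliberto and Flamini on these extensions, and we find the exact range of degrees in which its conclusion holds.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $C$ be a general curve of genus $g$, and let $B^k_C(d)$ be the locus of semistable rank-two bundles of degree $d$ on $C$ with at least $k$ independent sections. Put
$$i:=k-d+2g-2,\qquad \rho:=4g-3-ik .$$
A bundle with exactly $k$ sections has \emph{speciality} $h^1=i$, and $\rho$ is the expected dimension of $B^k_C(d)$. By Serre duality one may assume $d\geqslant 2g-2$, that is, $i\leqslant k$. Components of dimension $\rho$ are known to exist in nearly the whole expected range.

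\begin{theorem}[see \cite{T1,CLT}]
Let $2\leqslant i\leqslant k$. If $d$ is odd and $\rho\geqslant1$, or $d$ is even and $\rho\geqslant 5$, then $B^k_C(d)$ has a generically smooth component of dimension $\rho$.
\end{theorem}

Ciliberto and Flamini \cite{CF} asked for a description of the general bundle $\Ff$ of such a component in terms of its special line bundle quotients of minimal degree. They gave one for $i\leqslant 3$, assuming $d\leqslant\frac52g-6$ when $i=3$. It has the form
\begin{equation}\tag{$*$}\label{star}
0\to N\to\Ff\to\omega_C(-D)\to0,\qquad D\in C^{(i-1)},\quad N\in\Pic^{k-1}(C).
\end{equation}
For higher speciality they proposed the following (the terminology is recalled in \S\,\ref{S:not}).

\begin{conjecture}[see {\cite[\S\,7.5]{CF}}]\label{conj}
Let $4\leqslant i\leqslant k$, and let $\epsilon\in\{0,1\}$ have the parity of $d+g-(i-1)k$. Assume $(i-1)k<g-\epsilon$. Then $B^k_C(d)$ has a regular component whose general member $\Ff$ is stable of speciality $i$, has Segre invariant at least $g-(i-1)k-\epsilon$, and has a rigid special presentation \eqref{star} in which $D$ and $N$ are general and the extension class is general in a good component.
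\end{conjecture}

The closest later work that we know of is that of Choi, Flamini and Kim \cite{CFK}, on speciality three and general $\nu$-gonal curves. Among other results, they obtain extensions with general kernel and quotient $\omega_C$ or $\omega_C(-p)$ for $d\leqslant 3g-7$. We know of no earlier proof of the conjecture for any $i\geqslant4$.

We prove two theorems, both for all $3\leqslant i\leqslant k$.

\smallskip\noindent
$\bullet$ Theorem \ref{thm:A} assumes only $\rho\geqslant 3i-2$. For given $g$ and $i$, this leaves out at most three of the degrees with $\rho\geqslant0$. It provides a regular, generically smooth component whose general member has a rigid presentation \eqref{star} with $D$ general, and has no special quotient of lower degree. The number of these presentations is exactly the coefficient of $x^{i-1}$ in $(1+x)^g(1-x)^{i+k-2-g}$.

\smallskip\noindent
$\bullet$ Theorem \ref{thm:B} shows that one can also take the pair $(D,N)$ general, with the extension class general in a good component, \emph{if and only if} $\rho\geqslant g+i-1$, that is,
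$$d\leqslant 2g-3-i+\frac{3g-2}{i}.$$
Conjecture \ref{conj} follows (Corollary \ref{cor:conj}). The conjectured bound $(i-1)k<g-\epsilon$ is thus replaced by the optimal one, $i(k+1)\leqslant 3g-2$.

\smallskip
The last inequality appears in \cite[\S\,7.5]{CF} as the condition for a good component to have non-negative expected dimension. In this range our component dominates $\Pic^d(C)$. For comparison, the existence theorems for a general determinant in \cite{T2,LNS} require roughly $ik\leqslant 2g$, apart from small values of $i$.

We use two constructions. The first produces bundles on a union of two curves of genus at most one, where the Brill--Noether condition is linear in the gluing data. This lets us control the zeros of all sections of $\omega_C\otimes\Ff^\vee$ at once. For line bundles on unions of two rational curves, see \cite{Cap}. The second construction attaches a multisecant rational curve and raises $i$ or $k$ by three. It is modelled on Sernesi's induction for line bundles \cite{Se}.

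Section \ref{S:sec} translates the problem into one about zeros of sections. Section \ref{S:red} sets up the gluing. Sections \ref{S:ord} and \ref{S:good} carry out the two constructions, and \S\,\ref{S:main} contains the main theorems.

\section{Notation and terminology}\label{S:not}

The ground field is $\C$. A \emph{curve} is connected, projective and at worst nodal. For a vector space $V$, $\Pp(V)$ is the space of lines in $V$. A set of negative dimension is empty. We put
$$i_1=\lceil i/2\rceil,\qquad i_2=\lfloor i/2\rfloor,\qquad k_1=\lceil k/2\rceil,\qquad k_2=\lfloor k/2\rfloor,$$
\begin{equation}\label{eq:theta}
\theta(i,k):=i_1k_1+i_2+1-(k_1-k_2).
\end{equation}

A \emph{pair of type $(g,i,k)$} is a curve $C$ of arithmetic genus $g$ with a rank-two bundle $\Ef$ such that $h^0(\Ef)=i$ and $h^1(\Ef)=k$. We always write
$$\Ff=\omega_C\otimes\Ef^\vee,\qquad V=H^0(\Ef),\qquad W=H^0(\Ff).$$
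Thus $\deg\Ef=2g-2+i-k$, and $(C,\Ff)$ has type $(g,k,i)$. The \emph{Petri map} is $P\colon V\otimes W\to\Hom(\Ef,\Ef\otimes\omega_C)$.

Let $\Bs(g,i,k)$ be the stack of pairs with $P$ injective. Bundles on curves are unobstructed, and $P$ is dual to the differential of the $ik$ local equations of the Brill--Noether locus. So $\Bs(g,i,k)$ is smooth over the stack of curves, of relative dimension $\rho-1$. In particular each point lies on a unique irreducible component, and at a general point of that component $C$ is smooth with general moduli.

Let $C$ be smooth. The following terms are those of \cite{CF}.

\noindent$\bullet$ A component of $B^k_C(d)$ is \emph{regular} if it contains stable bundles and has dimension $\rho$.

\noindent$\bullet$ Sections of the ruled surface of $\Ff$ correspond to line bundle quotients $\Ff\to L$. The \emph{degree} and \emph{speciality} of a section are $\deg L$ and $h^1(L)$. The \emph{Segre invariant} $s(\Ff)$ is the minimum of $2\deg L-d$.

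\noindent$\bullet$ A \emph{special unisecant} is a special section plus some fibres, each fibre adding one to the degree. A sequence $0\to N\to\Ff\to L\to0$ is a \emph{rigid special presentation} if its section is special and is isolated among the special unisecants of its degree.

\noindent$\bullet$ $\mathcal W_t\subseteq\Ext^1(L,N)$ is the locus where the coboundary $H^0(L)\to H^1(N)$ has corank at least $t$. A component of $\mathcal W_t$ is \emph{good} if it has the expected codimension $t(h^0(L)-h^1(N)+t)$ and the corank is $t$ at its general point.

\section{Special sections and presentations}\label{S:sec}

\subsection{Zeros of sections}
On a smooth curve, a section $0\ne s\in V$ with zero divisor $D$ gives a special quotient $\Ff\to\omega_C(-D)$, and all special quotients arise in this way.

For any pair, let $\Sigma_m\subseteq\Pp(V)$ be the locus of sections whose zero scheme has length at least $m$, and put
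$$Z_m:=\{([s],D): s|_D=0\}\subseteq\Pp(V)\times{\rm Hilb}^m(C).$$
This is the zero scheme of a section of $\Oc(1)\boxtimes\Ef^{[m]}$, where $\Ef^{[m]}$ is the bundle of rank $2m$ with fibres $H^0(\Ef|_D)$. Related secant loci, for general bundles, are studied in \cite{Hi}.

Suppose that the zero scheme of $s$ is a divisor $D$ of degree $i-1$ on the smooth locus of $C$, and put $M=\Ef/\Oc_C(D)$. The differential $V/\C s\oplus H^0(\Oc_D(D))\to H^0(\Ef|_D)$ of the equations of $Z_{i-1}$ maps the second summand isomorphically onto the kernel of $H^0(\Ef|_D)\to H^0(M|_D)$. Hence $([s],D)$ is a reduced isolated point of $Z_{i-1}$ if and only if
\begin{equation}\label{eq:rig}
V/\C s\longrightarrow H^0(M|_D)\quad\text{is an isomorphism.}
\end{equation}
At such a point the universal scheme $\mathcal Z_{i-1}$ is \'etale over $\Bs(g,i,k)$.

\begin{definition}\label{def:ord}
A pair in $\Bs(g,i,k)$ is \emph{ordinary} if:

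\noindent(a) $s\wedge s'\neq0$ for all linearly independent $s,s'\in V$;

\noindent(b) all non-zero sections have finite zero scheme, and $\dim\Sigma_m\leqslant i-1-m$ for all $m$;

\noindent(c) at each point of $Z_{i-1}$ the subscheme $D$ avoids the nodes, and $\mathcal Z_{i-1}$ is \'etale over $\Bs(g,i,k)$ and smooth over the stack parametrizing $(C,D)$.
\end{definition}

By properness and semicontinuity, ordinary pairs form an open substack.

\begin{lemma}\label{lem:chern}
Let $\Ef$ have rank two and degree $e$ on a smooth curve $C$ of genus $g$. The top Chern class of $\Oc(1)\boxtimes\Ef^{[m]}$ on $\Pp^m\times C^{(m)}$ has degree equal to the coefficient of $x^m$ in $(1+x)^g(1-x)^{2m-e+g-2}$. For $m=2$ this is $\binom{e-1}2-g$.
\end{lemma}

\begin{proof}
The degree is $\int c_m(\Ef^{[m]})$. Let $x$ and $\vartheta$ be the usual divisor classes on $C^{(m)}$, so that $x^{m-j}\vartheta^j/j!=\binom gj$. For a line bundle $L$ one has $c(L^{[m]})=(1-x)^{m-\deg L+g-1}\exp(\vartheta/(1-x))$ (see \cite[Ch.\,VIII, \S\,2]{ACGH}). Since $\Ef$ is an extension of line bundles,
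$$c(\Ef^{[m]})=(1-x)^{2m-e+2g-2}\exp\bigl(2\vartheta/(1-x)\bigr).$$
In degree $m$ the exponential may be replaced by $(1+2x/(1-x))^g$.
\end{proof}

\subsection{Deformations of presentations}
By a \emph{presentation} on a curve $C$ we shall mean an extension of line bundles
\begin{equation}\label{eq:pres}
0\to N\to\Ff\to L\to0,\qquad h^0(N)=0,\quad h^1(L)=1.
\end{equation}
Put $M=\omega_C\otimes N^{-1}$. The dual sequence is $0\to\omega_C\otimes L^{-1}\to\Ef\to M\to0$. Let $s\in V$ span $H^0(\omega_C\otimes L^{-1})$. Then $\Vb:=V/\C s\subseteq H^0(M)$ and $W\subseteq H^0(L)$, and there is a multiplication map
$$\mu\colon\Vb\otimes W\to H^0(L\otimes M).$$

\begin{lemma}\label{lem:smooth}
Assume that $\mu$ is injective. Let $(C_t,L_t,N_t)$ be a deformation of $(C,L,N)$ over a smooth base $S$, with $h^1(L_t)=1$ for all $t$. Then, \'etale locally on $S$, \eqref{eq:pres} extends to a family of presentations with the same $i$ and $k$ and with $\mu$ injective.
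\end{lemma}

\begin{proof}
We may take $S$ affine and $h^0(N_t)=0$. Choose a finite-dimensional space $U$ of extension classes on the total space which surjects onto $\Ext^1(L,N)=H^0(L\otimes M)^\vee$. On $S\times U$ the coboundary is a map of vector bundles. At the given point it has kernel $W$ and cokernel $\Vb^\vee$. The locus where its rank is unchanged is defined by $(i-1)k$ equations, whose differential along $U$ is
$$U\to H^0(L\otimes M)^\vee\xrightarrow{\ \mu^\vee\ }(\Vb\otimes W)^\vee .$$
This map is onto, so the locus is smooth over $S$ and has \'etale local sections.
\end{proof}

\begin{remark}\label{rem:endo}
Let $s$ be a section of a rank-two bundle $\Ef$ which defines a subbundle $\Oc(D)\subset\Ef$ with quotient $M$. Let $\varphi\colon\Ef\to\Ef\otimes\omega$ be a map, with $\omega$ a line bundle. If the induced map $\Oc(D)\to M\otimes\omega$ is zero, then
$$\varphi=\eta\cdot{\rm id}+s\otimes f,\qquad \eta\in H^0(\omega),\quad f\in H^0(\omega\otimes\Ef^\vee(D)),$$
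where $\eta$ is the map induced on $M$. For $\varphi=P(\tau)$, the map $\Oc(D)\to M\otimes\omega_C$ is $\mu(\tau)$.
\end{remark}

\section{Bundles on reducible curves}\label{S:red}

\subsection{Gluing}
Let $A$ and $B$ be rank-two bundles on curves $X$ and $Y$, with $H^1(B)=0$. Choose distinct smooth points $x_1,\dots,x_n\in X$ and $y_1,\dots,y_n\in Y$, and consider
$$\ev\colon H^0(A)\otimes H^0(B)\to\bigoplus_jA_{x_j}\otimes B_{y_j}.$$
A \emph{gluing} is a collection $\phi=(\phi_j)$ of non-degenerate forms $\phi_j\in(A_{x_j}\otimes B_{y_j})^\vee$ which annihilates the image of $\ev$.

Form $C=X\cup Y$ by identifying $x_j$ with $y_j$. A gluing defines a bundle $\Ef$ on $C$ with
$$\Ef|_X=A,\qquad\Ef|_Y=B^\vee\otimes\omega_Y\bigl(\textstyle\sum y_j\bigr),\qquad \Ff|_Y=B .$$
Here the fibre at $y_j$ is identified with $B_{y_j}^\vee$ by the residue, and then with $A_{x_j}$ by $\phi_j$. By Serre duality on $Y$, every section of $A$ extends uniquely to $C$. Thus $V=H^0(A)$, and Riemann--Roch shows that
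\begin{equation}\label{eq:W}
0\to H^0(\omega_X\otimes A^\vee)\to W\to H^0(B)\to0
\end{equation}
is exact. Consequently, \emph{if $\ev$ and the Petri map of $A$ are injective, so is the Petri map of $\Ef$}.

\subsection{The main component}
Call a pair \emph{binary} if it is obtained in this way with $X$ and $Y$ of arithmetic genus zero, $H^1(A)=0$, and $\ev$ injective. Equivalently, $C$ is a union of two such curves, $A=\Ef|_X$ and $B=\Ff|_Y$ are non-special with $i$ and $k$ sections respectively, and $\ev$ is injective. The second description shows that the notion is symmetric in $\Ef$ and $\Ff$.

Binary pairs of type $(g,i,k)$ form an irreducible family. Indeed, $(X,A,x_j)$ and $(Y,B,y_j)$ vary in smooth irreducible stacks, and $\phi$ varies in an open subset of a vector bundle over the locus where $\ev$ is injective. When binary pairs exist, we denote by $\Ms(g,i,k)$ the component of $\Bs(g,i,k)$ containing them. For a general binary pair $X$ and $Y$ are smooth, and $A$ and $B$ are balanced.

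\begin{lemma}\label{lem:attach}
Let $(C,\Ef)\in\Ms(g,i,k)$, with $i\geqslant2$. Let $(C',\Ef')$ be obtained by gluing $(C,\Ef)$ to $(R,B_R)$, where $R=\Pp^1$, at points $p_0,\dots,p_r\in C$ and $z_0,\dots,z_r\in R$.

\noindent(i) If $B_R=\Oc(-1)^2$ and $r=1$, then $(C',\Ef')\in\Ms(g+1,i,k)$.

\noindent(ii) If $B_R=\Oc(1)\oplus\Oc$, $r\geqslant i$, $g\geqslant\theta(i,k)$ and $\ev$ is injective, then $(C',\Ef')\in\Ms(g+r,i,k+3)$.
\end{lemma}

\begin{proof}
In each case the pairs $(C',\Ef')$ have injective Petri map. They form an irreducible family, since the gluings again vary in a vector bundle over an irreducible base. So it is enough to find one binary member. Take $(X\cup Y,\Ef)$ general binary, and take $p_0\in Y$, $p_1,\dots,p_r\in X$ and the $z_j$ general. We use the decomposition $C'=X\cup(Y\cup R)$. For any gluing, $B'=\Ff'|_{Y\cup R}$ fits in $0\to B\to B'\to B_R\to0$, so it is non-special. In case (i) we have $H^0(B')=H^0(B)$, and the pair is binary.

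In case (ii) we first check that these points give a member of the family. The space $V$ injects into the sum of the fibres at any $r-1$ of $p_1,\dots,p_r$. The elements of $V\otimes H^0(\Oc_R(1))$ vanishing at $(p_j,z_j)$ for all $j\geqslant1$ form a space of dimension at most one, because $2i_1\leqslant r+1$ and $2i_2\leqslant r$. A non-zero such element takes a non-zero value in $V$ at $z_0$. This value does not vanish at the general point $p_0\in Y$, since no non-zero section of $A$ vanishes at all $g+1$ nodes. So $\ev$ is injective.

Write $\phi=(u,w)$, where $u$ annihilates $V\otimes H^0(\Oc_R(1))$ and $w$ annihilates $V$. Any single $w_j$ can be prescribed. The $u$'s form a space of dimension $2r+2-2i$, and those with $u_0=0$ form one of dimension at most $2r+1-2i$. So $u_0\ne0$ for general $u$. As $V$ generates $\Ef$ at $p_0$, some $u_j$ with $j\geqslant 1$ is non-zero, and by symmetry all are. Hence gluings exist.

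Finally, let $\tau\in V\otimes H^0(B')$ vanish at all points of $X\cap(Y\cup R)$. We have $B'|_Y=B(p_0)$ and $g+1\geqslant i_1(k_1+1)$, so the $g+1$ general points of $X\cap Y$ force $\tau|_Y=0$. Then $\tau\in V\otimes H^0(B_R(-z_0))\cong V$, and $p_1,\dots,p_r$ force $\tau=0$. Thus the pair is binary.
\end{proof}

\section{Existence of ordinary pairs}\label{S:ord}

Take $Y=\Pp^1$ and $B=B_1\oplus B_2$, with $B_\beta=\Oc(k_\beta-1)$. We consider two choices of $(X,A)$ and of the number $n$ of nodes.

\smallskip\noindent
(R) $X=\Pp^1$ and $A=\Oc(i_1-1)\oplus\Oc(i_2-1)$, with $i\geqslant2$, $k\geqslant1$ and $n>\theta(i,k)$. We put $n_0=i_1k_1$.

\noindent
(E) $X$ is elliptic and $A$ is stable of odd degree $i\geqslant3$, with $k\geqslant5$ and $n\geqslant n_0+i_1$, where $n_0=\lceil ik_1/2\rceil$.

\smallskip\noindent
The genus of $X\cup Y$ is $n-1$ in case (R) and $n$ in case (E). In both cases
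\begin{equation}\label{eq:surplus}
2(n-n_0)\geqslant i+1 .
\end{equation}

\begin{proposition}\label{prop:ord}
In cases {\rm(R)} and {\rm(E)}, for general points $\gamma_j=(x_j,y_j)$, the map $\ev$ is injective, gluings exist, and a general gluing gives an ordinary pair. In particular, if $i\geqslant2$, $k\geqslant 1$ and $g\geqslant\theta(i,k)$, then the general point of $\Ms(g,i,k)$ is ordinary.
\end{proposition}

\begin{proof}
In both cases the line subbundles of $A$ have degree less than $i_1$, and $H^1(A\otimes G^{-1})=0$ for every line bundle $G$ of degree less than $i_1$.

\smallskip\noindent
{\bf Step 1}. \emph{General points.} Say that a divisor on $X\times Y$ has bidegree $(a,b)$ if it has degree $a$ on $X\times\{y\}$ and degree $b$ on $\{x\}\times Y$. Let $\delta$ be the dimension of the family of effective divisors of bidegree $(a,b)$. In case (R), $\delta=(a+1)(b+1)-1$. In case (E), $\delta=a(b+1)$ for $a>0$, and $\delta=b$ for $a=0$. Such a divisor contains at most $\delta$ of the $\gamma_j$. If $a<i_1$ and $b<k_1$, then $\delta\leqslant n_0$.

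Next, no non-zero $\tau\in V\otimes H^0(B_1)$ vanishes at $n_0$ of the $\gamma_j$. This is clear in case (R). In case (E), let $(a,b)$ be the bidegree of the divisorial part of the zero scheme of $\tau$, so that $a<i_1$ and $b<k_1$. The classes $[\tau]$ of this kind depend on $\delta+(i-2a)(k_1-b)-1$ parameters. At most $\delta$ of the points lie on the divisor, and the others are isolated zeros. We would therefore get
$$2n_0\leqslant 2\delta+(i-2a)(k_1-b)-1<ik_1,$$
which is false. The same assertion follows for $B_2$.

Let $U_\beta\subseteq\bigoplus_j(A_{x_j}\otimes B_{\beta,y_j})^\vee$ be the annihilator of $V\otimes H^0(B_\beta)$. Since $n>n_0$, it surjects onto each summand. So $\ev$ is injective, and a general $\phi=(u^1,u^2)\in U_1\oplus U_2$ is a gluing.

\smallskip\noindent
{\bf Step 2}. \emph{Free divisors.} For $0\ne s\in V$, let $D_X$ be its zero divisor on $X$, and put
$$a=\deg D_X,\qquad J=\{j:s(x_j)=0\},\qquad\nu=|J|\leqslant a<i_1 .$$
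For given points $x_j$, $j\in J$, the classes $[s]$ with these invariants depend on at most $i-1-a-\nu$ parameters. On $Y$ we write $s=(s^1,s^2)$, where
$$s^\beta\in H^0\Bigl(B_\beta^{-1}\otimes\omega_Y\bigl(\textstyle\sum_{j\notin J}y_j\bigr)\Bigr)$$
has residues $u_j^\beta(s(x_j))$. Zeros of $s^\beta$ will always refer to this line bundle. The common zeros of $s^1$ and $s^2$ lie in $Y_s:=Y\setminus\{y_j:j\notin J\}$.

Call an effective divisor $\Delta$ on $Y_s$ \emph{$\beta$-free} if no non-zero element of
$$T_\beta(s,\Delta):=V\otimes H^0(B_\beta)+s\otimes H^0(B_\beta(\Delta))$$
vanishes at all $\gamma_j$ with $j\notin J$. Call it \emph{free} if this holds for $\beta=1,2$. These conditions do not involve $\phi$. The zero divisor is free, because $n-\nu\geqslant n_0$. If $\Delta$ is $\beta$-free, then
\begin{equation}\label{eq:onto}
\text{the linear map }\ u^\beta\longmapsto\bigl(s^\beta|_\Delta,\ (u^\beta_j)_{j\in J}\bigr)\ \text{ on }U_\beta\text{ is surjective.}
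\end{equation}
Indeed, by the residue theorem, a linear form in $s^\beta|_\Delta$ can be written as $\sum_{j\notin J}u_j^\beta((s\otimes f)(\gamma_j))$ with $f\in H^0(B_\beta(\Delta))$. So a linear form vanishing on the image of \eqref{eq:onto} gives an element of $V\otimes H^0(B_\beta)$ which agrees with $s\otimes f$ at all $\gamma_j$, $j\notin J$. Freeness forces $f\in H^0(B_\beta)$, so the form involves only the $u_j^\beta$ with $j\in J$. It is then zero, since the zero divisor is free.

\smallskip\noindent
{\bf Step 3}. \emph{Non-free divisors are rare.}

\begin{claim}\label{cl:rare}
The pairs $([s],\Delta')$ such that $\deg\Delta'=b+1$ and $\Delta'$ is not $\beta$-free depend on at most $2b-1+k_\beta-k_2$ parameters.
\end{claim}

\begin{proof}[Proof of the Claim]
Fix $a$ and $J$. We let the $\gamma_j$ vary in the open set where Step 1 holds, count parameters, and subtract $2n$. Once the $\gamma_j$ with $j\in J$ are chosen, $([s],\Delta')$ depends on at most $i-a-\nu+b$ parameters. Let $0\neq\tau\in T_\beta(s,\Delta')$ vanish at the other points.

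Suppose first that $s\wedge\tau\in H^0(\det A)\otimes H^0(B_\beta)$ is non-zero. Let $\Xi$ be the closure of the one-dimensional part of the zero set of $\tau$ in $X\times(Y\setminus\Delta')$. It lies in the divisor of $s\wedge\tau$, so it has degree less than $k_1$ on $\{x\}\times Y$. It has degree less than $i_1$ on a general $X\times\{y\}$, where $\tau$ is a non-zero section of $A$. Hence $\Xi$ contains at most $n_0$ of the points.

Choose $n_0$ of the points with $j\notin J$, including all those on $\Xi$. Given $s$, $\Delta'$ and these points, $[\tau]$ depends on at most $b$ parameters. This follows from Step 1, since $V\otimes H^0(B_\beta)$ has codimension $b+1$ in $T_\beta(s,\Delta')$. The remaining $n-n_0-\nu$ points are isolated zeros of $\tau$. By \eqref{eq:surplus} and $\nu\leqslant a$, the count gives at most
$$(i-a-\nu+b)+b-2(n-n_0-\nu)\leqslant 2b-1 .$$

Suppose now that $s\wedge\tau=0$. Then $\tau$ lies in $H^0(\Oc_X(D_X))\otimes H^0(B_\beta)+s\otimes H^0(B_\beta(\Delta'))$. This space has dimension $hk_\beta+b+1$, where $h=h^0(\Oc_X(D_X))$. Each of the $n-\nu$ points lies on the zero divisor of $\tau$. So the count gives at most
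$$(i-a-\nu+b)+(hk_\beta+b)-(n-\nu)=2b+i-a+hk_\beta-n .$$
In case (R), $h=a+1$, and by \eqref{eq:theta}
$$i-a+hk_\beta\leqslant i_2+1+i_1k_1-(k_1-k_\beta)\leqslant n-1+k_\beta-k_2 .$$
In case (E), $h=\max\{a,1\}$, and $i-a+hk_\beta\leqslant\max\{i+k_1,\ i_1+i_2k_1\}<n$ because $k_1\geqslant3$.
\end{proof}

\begin{claim}\label{cl:free}
Let $\phi$ be general. If $s^1$ and $s^2$ vanish on $\Delta$, for some $s\neq 0$, then $\Delta$ is free and $\Delta+q$ is $2$-free for all $q\in Y_s$.
\end{claim}

\begin{proof}[Proof of the Claim]
We use induction on $b=\deg\Delta$. If $\Delta$ is free, the vanishing of $s^1$ and $s^2$ on $\Delta$ imposes $2b$ independent conditions on $\phi$, by \eqref{eq:onto}. The triples $([s],\Delta,q)$ with $\Delta+q$ not $2$-free depend on at most $2b-1$ parameters. So none of them occurs for general $\phi$.

If $\Delta$ is free and $\Delta+q$ is $2$-free, vanishing on $\Delta+q$ imposes at least $2b+1$ conditions. The triples with $\Delta+q$ not $1$-free depend on at most $2b$ parameters. Thus, for general $\phi$, the divisor $\Delta+q$ is free whenever $s^1$ and $s^2$ vanish on it.
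\end{proof}

\noindent
{\bf Step 4}. \emph{Condition} (a). Suppose that $s\wedge s'=0$ with $s,s'$ independent. Taking $s$ general in their pencil, we may assume $s'(x_j)=0$ for $j\in J$. Let $\Delta$ be the divisor of common zeros of $s^1$ and $s^2$. On $Y$ we have $s'=fs$ with $f\in H^0(\Oc_Y(\Delta))$. For $0\ne t\in H^0(B_1)$, the non-zero element $s'\otimes t-s\otimes ft$ of $T_1(s,\Delta)$ vanishes at all $\gamma_j$ with $j\notin J$. This contradicts Claim \ref{cl:free}.

\smallskip\noindent
{\bf Step 5}. \emph{Conditions} (b) \emph{and} (c). Suppose that $s$ vanishes at a node $xy=0$, to orders $\alpha$ and $\alpha'$ on the two branches. If its two leading coefficients are independent, its zero ideal is $(x^\alpha,y^{\alpha'})$. If they are proportional, the ideal is $(x^\alpha+cy^{\alpha'})$ with $c\ne0$. So the local length is
\begin{equation}\label{eq:length}
\alpha+\alpha'-1\ \text{ in the first case},\qquad\alpha+\alpha'\ \text{ in the second.}
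\end{equation}
Let $\Delta$ be the divisor of common zeros of $s^1$ and $s^2$, and $b$ its degree. The zero scheme of $s$ on $C$ then has length $a+b+\nu'$, where $\nu'\leqslant\nu$ is the number of nodes of the second kind. By Claim \ref{cl:free} and \eqref{eq:onto}, for general $\phi$ the classes $[s]$ with given $a,b,J$ depend on at most
$$(i-1-a-\nu)+b-2b=i-1-(a+b+\nu)$$
parameters.

Requiring a node $j\in J$ to be of the second kind lowers this bound by one. To see this, let $\xi\in A_{x_j}$ be the leading coefficient of $s|_X$, and let $\lambda^\beta$ be the coefficient of $s^\beta$ of order ${\rm mult}_{y_j}\Delta$ at $y_j$. The requirement is
$$\lambda^1u^2_j(\xi)=\lambda^2u^1_j(\xi).$$
As $\Delta$ is $1$-free and $\Delta+y_j$ is $2$-free, \eqref{eq:onto} lets us keep $s^1|_\Delta=s^2|_\Delta=0$ and arrange $u_j^1(\xi)=\lambda^2=1$ and $u_j^2(\xi)=0$. So this is a further non-trivial condition on $\phi$.

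It follows that the classes of sections with zero scheme of length $m$ depend on at most $i-1-m$ parameters. Those among them which vanish at a node depend on at most $i-2-m$. This proves (b), and shows that the sections in $\Sigma_{i-1}$ do not vanish at any node.

Finally, consider the scheme $I$ of triples $(\phi,[s],D)$ such that $s$ is non-zero at the nodes, $\deg D=i-1$, $s|_D=0$, and $D\cap Y$ is free. The pairs $([s],D)$ with $s|_{D\cap X}=0$ form a projective bundle over the space of divisors $D$. By \eqref{eq:onto}, $I$ is open in a vector bundle over an open subset of this projective bundle. So $I$ is smooth, and smooth over the space of divisors. Its fibre over a general $\phi$ is the finite scheme $Z_{i-1}$, which is therefore reduced by generic smoothness.

Thus $\mathcal Z_{i-1}$ is \'etale over $\Bs(g,i,k)$ at these points, and hence smooth over the stack of curves. The family $I$ shows that $D$ can be moved in any direction with $C$ fixed. This proves (c).
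\end{proof}

\section{Existence of general presentations}\label{S:good}

\begin{definition}
We say that $\mathrm P(g,i,k)$ holds if there is a presentation \eqref{eq:pres} on a smooth curve $C$ such that $(C,\Ef)\in\Ms(g,i,k)$, $L=\omega_C(-D)$ with $D$ effective of degree $i-1$, the map $\mu$ is injective, and \eqref{eq:rig} holds.
\end{definition}

\begin{remark}\label{rem:P}
(1) By Lemma \ref{lem:smooth} it is enough to find such data on a nodal curve, with $D$ on the smooth locus.

\noindent(2) By \eqref{eq:rig}, the point $([s],D)$ deforms along with $(C,\Ef)$, and the other conditions are open. So in $\mathrm P(g,i,k)$ one may take $(C,\Ef)$ general in $\Ms(g,i,k)$.
\end{remark}

The aim of this section is the following result.

\begin{theorem}\label{thm:P}
$\mathrm P(g,i,k)$ holds whenever $i\geqslant3$, $k\geqslant2$ and $3g\geqslant ik+i+2$.
\end{theorem}

\subsection{A multisecant rational curve}
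Let $\Ef$ be a rank-two bundle on a smooth curve $C$. In this subsection $V$ denotes a space of dimension $h\geqslant3$ of \emph{rational} sections of $\Ef$ such that
\begin{equation}\label{eq:NS}
v\wedge v'\ne0\quad\text{for all independent } v,v'\in V .
\end{equation}
Take general points $p_0,\dots,p_h\in C$ and $z_0,\dots,z_h\in R=\Pp^1$, and put $B_R=\Oc(1)\oplus\Oc$. Define $\ev$ and gluings as in \S\,\ref{S:red}, with $V$ in place of $H^0(A)$. A gluing extends each $v\in V$ to a section $v_R$ of
$$B_R^\vee\otimes\omega_R\bigl(\textstyle\sum z_j\bigr)\cong\Oc(h-2)\oplus\Oc(h-1).$$

\begin{lemma}\label{lem:key}
The map $\ev$ is injective and gluings exist. Let $0\neq s\in V$ be fixed in advance. Then for a general gluing $s_R$ has no zeros, and the map
$$V/\C s\otimes H^0(B_R)\to H^0(\Oc_R(3h-4)),\qquad v\otimes t\mapsto(s_R\wedge v_R)\langle s_R,t\rangle,$$
is injective.
\end{lemma}

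\begin{proof}
By \eqref{eq:NS}, every subspace of $V$ of dimension at least two generates $\Ef$ generically. So $l$ general points impose $\min\{2l,h\}$ conditions on $V$. Specializing $\lceil h/2\rceil$ of the $z_j$ to $0$, and as many to $\infty$, shows that $\ev$ is injective. Write $\phi_j=(u_j,w_j)$ with $u_j,w_j\in\Ef_{p_j}^\vee\subset V^\vee$. The linear conditions on $\phi$ are
$$\sum u_j=\sum z_ju_j=0,\qquad\sum w_j=0 .$$
The solutions $u$ form a space $U$ of dimension two. The triples $(p,z,u)$ form an irreducible variety, invariant under permutations of the indices. So all $u_j$ are non-zero for general $u$. Any single $w_j$ can be prescribed, so gluings exist.

\smallskip\noindent
{\bf Step 1}. \emph{The space $K=\{v\in V:u_j(v)=0\text{ for all }j\}$ is spanned by a general element $\sigma$ of $V$.}

Let $r\geqslant2$ be the dimension of the space of linear relations among the $u_j$, so that $\dim K=r-1$. By symmetry, a general $\sigma\in K$ vanishes at no $p_j$, and so it determines the lines $\C u_j$. Fix the $p_j$. The triples $(z,u,\sigma)$ depend on $h+r+2$ parameters. Given $\sigma$, the collections $(u_j)$ and $(z_ju_j)$ lie in a space of dimension $r$. Hence $\sigma$ moves in a set of dimension at least $h+2-r$.

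If $r\geqslant3$, the independent pairs $\sigma,\sigma'\in K$ would depend on at least $h+1$ parameters, and $\sigma\wedge\sigma'$ would vanish at all $p_j$. But by \eqref{eq:NS} and the generality of the $p_j$, such pairs depend on at most $2h-(h+1)$ parameters. So $r=2$ and $\sigma$ is general.

In particular $s\notin K$, so the first component of $s_R$ is non-zero. The second component has residues $w_j(s)$, and we claim that these satisfy only $\sum w_j(s)=0$. Indeed, if $\sum c_jw_j(s)=0$ for all $w$, then some $v\in V$ has $v(p_j)=c_js(p_j)$ for all $j$. Then $s\wedge v$ vanishes at $h+1$ general points, so $v\in\C s$ and the $c_j$ are equal. Thus the second component is arbitrary, and $s_R$ has no zeros for general $w$.

\smallskip\noindent
{\bf Step 2}. \emph{Skew forms.} Given $\sigma\in V$ and some points $p_j$, call $(\Omega_j)\in\bigoplus\bigwedge^2\Ef_{p_j}^\vee$ a \emph{relation} if the skew form $\Omega=\sum\Omega_j$ on $V$ has $\sigma$ in its kernel. Since $\sigma\wedge V$ has dimension $h-1$, on $h$ general points there is a unique relation up to scalars. We claim that $\dim\ker\Omega\leqslant2$ if $\sigma$ is general too. By semicontinuity it suffices to find one $\sigma$ and $h$ points, with a unique relation, for which this holds.

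Take $l=\lfloor h/2\rfloor+1$ general points. Then $V$ has codimension one or two in $H=\bigoplus_{j=1}^l\Ef_{p_j}$, and it surjects onto the sum of any $l-1$ summands. Let $(a_j)\in H^\vee$ be non-zero and annihilate $V$. All $a_j$ are non-zero, and they span a space of dimension $l-1$ in $V^\vee$. By the surjectivity, a general $\sigma\in\bigcap\ker a_j$ vanishes at none of the $l$ points. So $a_j=\Omega_j(\sigma,\cdot)$ with $\Omega_j\ne0$. The form $\Omega$ is the restriction to $V$ of a symplectic form on $H$, and hence $\dim\ker\Omega\leqslant2$. After adding $h-l$ general points this is still the only relation, which proves the claim.

\smallskip\noindent
{\bf Step 3}. \emph{For general $\sigma,p_0,\dots,p_h$, the common kernel of the forms of all relations is $\C\sigma$.}

Otherwise, by Step 2, this common kernel equals the kernel $\Pi=\langle\sigma,\sigma'\rangle$ of the relation on $p_1,\dots,p_h$. So it does not depend on $p_0$. For $v\in V$, the section $\sigma'\wedge v$ then agrees at $p_0,\dots,p_h$ with an element of $\sigma\wedge V$, and that element is already determined by $p_1,\dots,p_h$. Since $p_0$ is general, $\sigma'\wedge v=\sigma\wedge\psi(v)$ for a linear map $\psi\colon V\to V/\C\sigma$.

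The map $\psi$ induces an endomorphism of $V/\Pi\neq0$. Taking an eigenvector, we find $v\notin\Pi$ with $\psi(v)=\lambda v+\lambda'\sigma'$. Then $(\sigma'-\lambda\sigma)\wedge(v+\lambda'\sigma)=0$, against \eqref{eq:NS}.

\smallskip\noindent
{\bf Step 4}. Suppose that the map in the statement has a kernel for general choices. By Remark \ref{rem:endo}, applied on $R$, some non-zero $\tau\in V\otimes H^0(B_R)$ then defines a scalar twisted endomorphism. Write $\tau=(v_0+zv_1,\,v_2)$ and $\tau_j=v_0(p_j)+z_jv_1(p_j)$. Being scalar at $z_j$ means
$$u_j(v_2)=0,\qquad w_j(\tau_j)=0,\qquad u_j(\tau_j)=w_j(v_2).$$
If $v_2=0$, then all $\tau_j$ vanish and $\tau=0$. So we may assume $v_2=\sigma$.

Write $u_j=\Omega_j(\sigma,\cdot)$. The relations on $p_0,\dots,p_h$ are spanned by $(\Omega_j)$ and $(z_j\Omega_j)$. Choose $u'\in U$ independent of $u$, and write $u_j'=\Omega_j(\xi_j,\cdot)$ with $\xi_j\in\Ef_{p_j}$. If $u'_j=c_ju_j+c_j'w_j$, then
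$$u'_j(\tau_j)=c_jw_j(\sigma)=w_j(\xi_j).$$
As $u'\in U$, we get $\sum w_j(\xi_j)=0$. The $\xi_j$ do not depend on $w$, so this holds for all $w$ with $\sum w_j=0$. Hence $\xi_j=\sigma'(p_j)$ for some $\sigma'\in V\setminus\C\sigma$. The equations $\sum u_j'=\sum z_ju_j'=0$ now say that $\sigma'$ lies in the kernel of the forms of all relations. This contradicts Step 3.
\end{proof}

\subsection{The inductive steps}

\begin{proposition}\label{prop:steps}
Assume $\mathrm P(g,i,k)$, with $i\geqslant3$ and $k\geqslant 1$. Then:

\noindent(i) $\mathrm P(g+1,i,k)$ holds;

\noindent(ii) if $g\geqslant\theta(i,k)$, then $\mathrm P(g+i,i,k+3)$ holds;

\noindent(iii) if $k\geqslant2$ and $g\geqslant\theta(k,i)$, then $\mathrm P(g+k+1,i+3,k)$ holds.
\end{proposition}

\begin{proof}
Take $(C,\Ef)$ general in $\Ms(g,i,k)$, as in Remark \ref{rem:P}(2).

For (i), attach $R$ as in Lemma \ref{lem:attach}(i) by a general gluing. Then $\Ef'|_R=\Oc(1)^2$ and $s$ has no zeros on $R$. For (ii), $V$ satisfies \eqref{eq:NS} by Proposition \ref{prop:ord}, and we attach $R$ as in Lemma \ref{lem:key}.

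In both cases $(C',\Ef')$ lies in the main component by Lemma \ref{lem:attach}. The zero scheme of $s$ is still $D$, we have $h^0(\Oc_{C'}(D))=1$, and \eqref{eq:rig} is unchanged. The new kernel $N'$ has degree $-2$, respectively $2-i$, on $R$, so $H^0(N')=H^0(N)=0$. An element of $\ker\mu'$ has zero image in $\Vb\otimes H^0(B_R)$: this is trivial in (i), and is Lemma \ref{lem:key} in (ii). By \eqref{eq:W} it lies in $\ker\mu=0$. We conclude by Remark \ref{rem:P}(1).

For (iii), $W$ satisfies \eqref{eq:NS} by Proposition \ref{prop:ord} applied to $(C,\Ff)$. Let $t_0$ be a rational section of $N$ with a pole of order greater than $\deg L$. For $0\ne t\in W$ the section $t_0\wedge t$ has a pole. So $W\oplus\C t_0$ also satisfies \eqref{eq:NS}. Apply Lemma \ref{lem:key} to $\Ff$, to this space and to $t_0$.

We obtain a bundle $\Ff'$ on $C'=C\cup R$, where $C\cap R$ consists of $k+2$ points. By Lemma \ref{lem:attach}(ii), with the roles of $\Ef$ and $\Ff$ exchanged, $(C',\Ef')\in\Ms(g+k+1,i+3,k)$. The nowhere vanishing section $(t_0)_R$ extends $N$ to a subbundle $N'\subset\Ff'$ which is trivial on $R$, and $h^0(N')=0$. The quotient $L'$ restricts to $\omega_C(-D)$ and to $\Oc_R(2k-1)$. Thus $\omega_{C'}\otimes L'^{-1}$ has degree $1-k<0$ on $R$, and $h^1(L')=h^0(\Oc_C(D))=1$. So we have a presentation, with $W'=W$ and
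$$0\to\Vb\to\Vb'\to H^0(B_R)\to0 .$$
Restricting first to $R$ and then to $C$ shows, as before, that $\mu'$ is injective.

The space $H^0(B_R)$ has dimension three, and it injects into $H^0(M'|_R)$ because $1-k<0$. Let $D_R$ be a general divisor of degree three on $R$, and put $D'=D+D_R$. By the last sequence and \eqref{eq:rig}, the map $\Vb'\to H^0(M'|_{D'})$ is an isomorphism.

The line bundle $\omega_{C'}(-D')\otimes L'^{-1}$ restricts to $\Oc_C(C\cap R)$ and to $\Oc_R(-C\cap R)$. Every line bundle with these restrictions equals $\Oc_{\mathcal C}(R)|_{C'}$ for some one-parameter smoothing $\mathcal C\to S$ with regular total space (cf.\ \cite[\S\,6]{EM}). Indeed, changing the local equation of a node from $xy=t$ to $xy=ct$ rescales the gluing at that node by $c^{\pm1}$. Extend $D'$ to a relative divisor $\mathcal D$, and extend $N'$ to $\mathcal C$. Then $\omega_{\mathcal C/S}(-\mathcal D-R)$ deforms $L'$ to $\omega_{C_t}(-D_t)$, and has $h^1=1$ on all nearby fibres. Lemma \ref{lem:smooth} applies. The isomorphism above persists, and gives \eqref{eq:rig} on the smooth fibres.
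\end{proof}

\subsection{The initial cases}

\begin{lemma}\label{lem:34}
$\mathrm P(i+k-1,i,k)$ holds for $i\in\{3,4\}$ and $1\leqslant k\leqslant3$.
\end{lemma}

\begin{proof}
Let $C=X\cup Y$ consist of two copies of $\Pp^1$ joined at $n=i+k$ general points. Let $D=D_X+D_Y$, where $D_X$ is the point $x=\infty$ and $\deg D_Y=i-2$. Put $L=\omega_C(-D)$, and let $M$ have degree $i-3$ on $X$ and $n$ on $Y$. Then $N=\omega_C\otimes M^{-1}$ has degrees $n+1-i$ and $-2$, so $h^0(N)=0$ and $h^0(M)=i-1$.

Let $G\subset\C^n$ be spanned by the values at the nodes of $x$ and of $H^0(\Oc_Y(D_Y))$. Then $\dim G=i$, and residues identify $H^0(L)$ with $G^\perp$. So $h^0(L)=k$ and $h^1(L)=1$.

The multiplication map $H^0(M|_X)\otimes H^0(L)\to H^0((L\otimes M)|_X)$ is injective. This is clear for $i=3$. For $i=4$ its kernel is $(G+xG)^\perp$. This is zero, because $G+xG$ comes from a $7$-dimensional space of functions on $X\times Y$, and $n\leqslant7$.

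The sections of $M$ vanishing on $X$ form a line. It follows that $H^0(M)\otimes H^0(L)\to H^0(L\otimes M)$ is injective. Moreover, the sections in its image which vanish on $X$ form a space of dimension $k$, while all the sections of $L\otimes M$ vanishing on $X$ form one of dimension $k+1$. So there is $v\in H^0(L\otimes M)^\vee=\Ext^1(L,N)$ which kills the image but not the latter space.

The corresponding extension has zero coboundary, hence has type $(n-1,i,k)$, and $\mu$ is injective. Its restriction $B$ to $Y$ is a non-split extension of $\Oc(k)$ by $\Oc(-2)$, so $B$ is non-special with $k$ sections. Also $A=\Ef|_X=\Oc(1)\oplus\Oc(i-3)$. Each summand of $A\boxtimes B$ has at most $2k\leqslant n$ sections, so $\ev$ is injective and the pair is binary.

By Lemma \ref{lem:smooth} we can deform to a smooth curve with $D$ and $N$ general. There $\Vb=H^0(M)$, and $M(-D)$ is general of degree $g-1$. Hence \eqref{eq:rig} holds.
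\end{proof}

\begin{lemma}\label{lem:5}
$\mathrm P(6,5,2)$, $\mathrm P(8,5,3)$ and $\mathrm P(9,5,4)$ hold.
\end{lemma}

\begin{proof}
In each case $g=\theta(5,k)$. Take a general binary pair, with $n=g+1$ nodes and $A=\Oc(2)\oplus\Oc(1)$, and write $V=V_1\oplus V_2$ accordingly.

Let $\Ef^-\subset\Ef|_Y$ consist of the sections whose value at each node lies in the fibre of $\Oc(2)$. It has degree $n-k-2\geqslant3$, and $V_1\subseteq H^0(\Ef^-)$. By Lemma \ref{lem:chern}, some $0\ne s\in V_1$ has at least two zeros as a section of $\Ef^-$. By \eqref{eq:length}, the length of its zero scheme on $C$ is two plus the number of these zeros. By Proposition \ref{prop:ord}, the zero scheme is therefore a divisor $D=D_X+D_Y$ of bidegree $(2,2)$ which avoids the nodes. The same proposition gives $h^0(\Oc_C(D))=1$ and \eqref{eq:rig}. The kernel $N$ has degree $n-3$ on $X$ and negative degree on $Y$, so $h^0(N)=0$. It remains to treat $\mu$.

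Trivialize $\Oc(2)$ over $\mathbb A^1$, and let $\psi_j\in B_{y_j}^\vee$ be the restriction of $\phi_j$ to this summand. Then $\psi$ is a general element of the annihilator of $V_1\otimes W$. We claim that
\begin{equation}\label{eq:psi}
V_2\otimes W\to\C^n,\qquad v\otimes t\mapsto\bigl(v(x_j)\,\psi_j(t(y_j))\bigr)_j,
\end{equation}
is injective. The data $(\gamma_j,\psi)$ for which $V_1\otimes W$ injects into the sum of the fibres form an irreducible variety, even if the $y_j$ are allowed to coincide. So one example suffices.

Let $\zeta$ run over the $n$-th roots of unity, and take $\gamma=(\zeta,\zeta^4)$ and $\psi=(\zeta,\zeta^3)$. The exponents $0,1,2,4,5,6$ are distinct modulo $n$, so $V_1\otimes W$ injects. Under $\psi$, the monomial basis of $W$ goes to $\zeta,\zeta^3,\dots,\zeta^{2k-1}$. Multiplying by $1,x,x^2$ gives exponents between $1$ and $2k+1<n$, so $\psi$ annihilates $V_1\otimes W$. Multiplying by $1,x$ gives the distinct exponents $1,\dots,2k$, so \eqref{eq:psi} is injective.

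Now let $\tau\in V\otimes W$ satisfy $\mu(\tau)=0$. Evaluating at the nodes and using \eqref{eq:psi}, we get $\tau\in V_1\otimes W$. Write $P(\tau)=\eta\cdot{\rm id}+s\otimes f$ as in Remark \ref{rem:endo}. On $X$ the map $P(\tau)$ takes values in the subbundle defined by $s$, so $\eta|_X=0$. Hence $\tau-s\otimes f|_Y\in T_1(s,D_Y)\oplus T_2(s,D_Y)$ vanishes at all $\gamma_j$. It is zero by Claim \ref{cl:free}. So $\tau\in s\otimes W$, and $\mu$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
By Proposition \ref{prop:steps}(i) we may take $g=g_0(i,k):=\lceil(ik+i+2)/3\rceil$. Note that $g_0(i,k+3)=g_0(i,k)+i$ and $g_0(i+3,k)=g_0(i,k)+k+1$. The number $\lambda(i,k):=4(ik+i+4-3\theta(i,k))$ takes the following values:
$$\begin{array}{c|cc}
&k\text{ even}&k\text{ odd}\\\hline
i\text{ even}&i(k-2)+4&i(k-5)+16\\
i\text{ odd}&(i-3)(k-2)+4&(i-3)(k-5)+4
\end{array}$$
The hypothesis of Proposition \ref{prop:steps}(ii) is $\lambda(i,k)\geqslant0$. For $i\geqslant3$ it can fail only if $k=1$ and $i\geqslant5$, or $k=3$ and $i\geqslant7$. The hypothesis of Proposition \ref{prop:steps}(iii) is $\lambda(k,i)\geqslant4(k-i)$. It holds for $k\in\{2,3,4\}$ and $i\geqslant3$, and for $k=6$ and $i\geqslant4$.

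Lemmas \ref{lem:34} and \ref{lem:5} both have $g=g_0(i,k)$. With step (ii) they give all cases with $i\leqslant5$. Step (iii) then gives all cases with $2\leqslant k\leqslant4$. Step (ii) gives $(i,k)=(6,6)$, and step (iii) gives all the remaining cases with $k=6$. Finally, step (ii), started from $k=2,4,6$, gives the rest.
\end{proof}

\section{Brill--Noether loci of arbitrary speciality}\label{S:main}

In this section $C$ is a general curve of genus $g$, $3\leqslant i\leqslant k$, $d=2g-2+k-i$ and $\rho=4g-3-ik$.

\subsection{Minimal special presentations}

\begin{theorem}\label{thm:A}
Assume $\rho\geqslant3i-2$. Then $B^k_C(d)$ has a regular, generically smooth component $\mathcal B$ whose general member $\Ff$ is stable of speciality $i$ and has the following properties.

\noindent(i) Every special section of the ruled surface of $\Ff$ has speciality one and degree at least $2g-1-i$. For $0\leqslant m\leqslant i-1$, those of degree $2g-2-m$ form a non-empty family of pure dimension $i-1-m$.

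\noindent(ii) The number of special sections of degree $2g-1-i$ is the coefficient of $x^{i-1}$ in
$$(1+x)^g(1-x)^{i+k-2-g}.$$

\noindent(iii) Each of them gives a rigid special presentation \eqref{star}, in which $D$ is general in $C^{(i-1)}$.
\end{theorem}

\begin{proof}
The hypothesis reads $4g>i(k+3)$. If $i$ is even, or if $i=3$ and $k\leqslant4$, it implies $g\geqslant\theta(i,k)$. If $i$ is odd and $k\geqslant5$, it implies $g\geqslant\lceil ik_1/2\rceil+i_1$. So by Proposition \ref{prop:ord} some component of $\Bs(g,i,k)$ contains an ordinary pair. When $g\geqslant\theta(i,k)$ we choose $\Ms(g,i,k)$. Let $(C,\Ef)$ be general in this component.

Suppose that $\Ef$ is not stable, and take an extension of line bundles $0\to G\to\Ef\to Q\to0$ with $\deg G\geqslant\deg Q$. Since $2g>i+k$, we have $\deg G>i-1$. So $h^0(G)=0$ by Definition \ref{def:ord}(b), and $h^0(Q)\geqslant i$. Put $j=i+g-1-\deg Q$, so that $j\geqslant(i+k)/2$. By the Brill--Noether theorem \cite[Ch.\,V]{ACGH}, $Q$ depends on $g-ij\geqslant0$ parameters. As $-\chi(G\otimes Q^{-1})\leqslant g-1$, the stack of these extensions has dimension at most $3g-3-ij$. Hence $4g-4-ik\leqslant 3g-3-ij$, and
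$$\frac{i(k+i)}2\leqslant g\leqslant\frac{i(k-i)}2+1,$$
which is absurd. So $\Ff$ is stable. Its Petri map is injective, so it is a general point of a regular, generically smooth component $\mathcal B$.

By Definition \ref{def:ord}(a), the special sections have speciality one and correspond bijectively to the points of $\Pp(V)$. Those of degree $2g-2-m$ correspond to $\Sigma_m\setminus\Sigma_{m+1}$. As $\Sigma_i=\emptyset$ and $Z_{i-1}$ is finite and reduced, Lemma \ref{lem:chern} gives (ii).

The number in (ii) is positive. For $i\geqslant4$ this holds because $g>i(k+3)/4\geqslant i+k-1$. For $i=3$ the number is $\binom{2g-k}2-g$, and $2g-k>\frac23g+3$. So $Z_m\neq\emptyset$ for all $m\leqslant i-1$. Each component of $Z_m$ has dimension at least $i-1-m$ and is finite over $\Sigma_m$. Together with Definition \ref{def:ord}(b), this proves (i).

By (i), a special unisecant of degree $2g-1-i$ contains no fibre. So there are only finitely many of them, which gives rigidity. The divisor $D$ is general by Definition \ref{def:ord}(c).
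\end{proof}

\subsection{The exact range of the conjecture}

\begin{theorem}\label{thm:B}
(i) Assume $\rho\geqslant g+i-1$. Then Theorem \ref{thm:A} applies, and $\mathcal B$ can be chosen with the following further property. For each $0\leqslant m\leqslant i-1$, the general $\Ff\in\mathcal B$ is an extension
$$0\to N\to\Ff\to\omega_C(-D)\to0$$
in which $(D,N)$ is general in $C^{(m)}\times\Pic^{m+k-i}(C)$ and the extension class is general in a good component of $\mathcal W_{i-1}$. For $m=i-1$ this is a rigid special presentation, and its quotient has minimal degree among the special ones.

\noindent(ii) If $\rho<g+i-1$, there is no regular component of $B^k_C(d)$ whose general member has a rigid special presentation \eqref{star} with $(D,N)$ general.
\end{theorem}

\begin{proof}
(i) The hypothesis reads $3g\geqslant ik+i+2$. It implies $g\geqslant2i-1$, hence $\rho\geqslant3i-2$, and it implies $g>k$. It also implies $g\geqslant\theta(i,k)$, by the table in the proof of Theorem \ref{thm:P}. By that theorem and Remark \ref{rem:P}(2), a general point of $\Ms(g,i,k)$ has a presentation \eqref{star} with $\mu$ injective. Let $\mathcal B$ be the component through it, and let $\mathcal B^\circ$ be its open subset of stable bundles for which $\Ef$ is ordinary.

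Consider the universal scheme $\mathcal Z_m$ over $\mathcal B^\circ$. Its components have dimension at least $\rho+i-1-m$, and its fibres have dimension $i-1-m$. So each component has dimension exactly $\rho+i-1-m$ and dominates $\mathcal B^\circ$. Comparison with $\mathcal Z_{m+1}$ shows that, at its general point, $D$ is the whole zero divisor of $s$.

By Lemma \ref{lem:smooth}, with $C$ fixed, the map $(D,\det\Ff)$ from $\mathcal Z_{i-1}$ to $C^{(i-1)}\times\Pic^d(C)$ is dominant. Passing to subdivisors of $D$, we find a component $\mathcal Z$ of $\mathcal Z_m$ which dominates $C^{(m)}\times\Pic^d(C)$. At its general point $(D,N)$ is therefore general.

In particular $h^0(\Oc_C(D))=1$ and $h^0(N)=0$. So the coboundary has corank $i-1$, and $\mathcal W_{i-1}$ has expected codimension $(i-1)k$. Stable bundles are simple, and $\mathcal B^\circ$ is open in $B^k_C(d)$. Hence, near this point, the fibre of $\mathcal Z$ over $(D,N)$ is in bijection with an open subset of $\Pp(\mathcal W_{i-1})$. Its dimension is
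$$\rho+i-1-2m-g=(3g-4-2m+i-k)-(i-1)k .$$
The first bracket is $\dim\Pp(\Ext^1(\omega_C(-D),N))$. So the extension class is general in a good component. The last assertion follows from Theorem \ref{thm:A}.

(ii) A bundle has only finitely many isolated special sections of a given degree. So the rigid presentations of the members of a regular component depend on at most $\rho$ parameters, whereas $(D,N)$ depends on $g+i-1$.
\end{proof}

\begin{corollary}\label{cor:conj}
Conjecture \ref{conj} is true.
\end{corollary}

\begin{proof}
The inequality $g>(i-1)k$ implies $3g\geqslant ik+i+2$. So only the bound on the Segre invariant is left, and we obtain it as in \cite[\S\,5.2]{CF}. Put $\sigma=g-(i-1)k-\epsilon>0$ and $e=\deg L-\deg N=2g-i-k$. Then $\sigma\equiv e\pmod 2$ and $4-e\leqslant\sigma\leqslant e$. Under these conditions, \cite[Prop.\,1.1]{LN} says that the classes with $s(\Ff)<\sigma$ form the variety of $\frac12(e+\sigma-2)$-secant spaces to the image of $C$ in $\Pp(\Ext^1(L,N))$. This variety has dimension at most $e+\sigma-3$. The projectivized good component has dimension $e+g-2-(i-1)k\geqslant e+\sigma-2$, so its general point has $s(\Ff)\geqslant\sigma$.
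\end{proof}

\subsection{The remaining degrees}
The range in Theorem \ref{thm:B} is exact. We do not know the exact range for Theorem \ref{thm:A}, which leaves open the degrees with $0\leqslant\rho\leqslant3i-3$. We also make no claim about components other than those constructed here.

The hypothesis of Theorem \ref{thm:A} cannot simply be replaced by $\rho\geqslant0$. Take $g=5$ and $i=k=4$, so that $d=8$ and $\rho=1$. Since $C$ is not trigonal, a stable $\Ff\in B^4_C(8)$ has no line subbundle with two sections. For a four-dimensional $W\subseteq H^0(\Ff)$, the kernel of $\bigwedge^2W\to H^0(\det\Ff)$ then misses the Pl\"ucker quadric. So $h^0(\det\Ff)\geqslant5$, and $\det\Ff=\omega_C$. Every component of the locus of stable bundles with canonical determinant and $k$ sections has dimension at least $3g-3-\binom{k+1}2$ (see \cite{BF}), which is $2$ here. Thus $B^4_C(8)$ has no regular component.

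\end{document}
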